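\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}[theorem]
\newcommand{\nat}{\mathbb N}
\newcommand{\Sys}{\mathcal S}
\newcommand{\ru}[1]{\xrightarrow{#1}}
\newcommand{\app}[1]{\rightsquigarrow_{#1}}
\newcommand{\appi}[1]{\rightsquigarrow^{\infty}_{#1}}
\newcommand{\Pref}{\mathsf{Pref}}
\newcommand{\per}{\mathsf{per}}
\newcommand{\Br}{\mathsf{Br}}
\newcommand{\Ret}{\mathsf{Ret}}
\newcommand{\dom}{\mathop{\mathsf{dom}}}
\newcommand{\dc}{\mathord{\downarrow}}
\renewcommand{\paragraph}{\subsubsection*}

\begin{document}
\title{Deciding Trace Boundedness for WSTS with a Stack}
\author{Claude}
\date{Autonomous unpublished manuscript}

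\begin{abstract}
Chambart, Finkel, and Schmitz (\emph{Theor.\ Comput.\ Sci.}, 2016) showed
how to decide whether the traces of an $\infty$-effective complete
deterministic well-structured transition system form a bounded language.
We extend their theorem to systems with a pushdown stack. Trace
boundedness becomes decidable for pushdown systems with arbitrary affine
counters and lossy channels, although coverability is undecidable with a
stack and one reset counter. We also weaken determinism to finite
ambiguity. For counters and channels, ambiguity $n^{o(\log n)}$ suffices,
whereas the problem is undecidable with ambiguity $n^{O(\log n)}$.
\end{abstract}
\keywords{complete WSTS, pushdown system, bounded language, acceleration, ambiguity}
\maketitle

\section{Introduction}

\paragraph{General Context}
A language is \emph{bounded} if it is included in $w_1^*\cdots w_k^*$ for
some words $w_1,\dots,w_k$. When the traces of a system form a bounded
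language, finitely many loop accelerations explore all its behaviors.
Chambart, Finkel, and Schmitz \cite{cfs} proved that this property is
decidable for $\infty$-effective complete deterministic well-structured
transition systems (cd-WSTS), a class that contains affine counter systems
and functional lossy channel systems. Much earlier, Ginsburg and Spanier
\cite{gs} had decided boundedness for context-free languages. Neither
result covers the other, since a stack is not a well-structured storage.

\paragraph{The Pushdown Case}
Boundedness has since been decided for reachability languages of vector
addition systems by Czerwi\'nski, Hofman, and Zetzsche \cite{chz}, and for
pushdown automata with reversal-bounded counters by Baumann et al.\
\cite{rbca}. Anand, Schmitz, Sch\"utze, and Zetzsche \cite{assz} show
that, in classes of \emph{amalgamation systems} effectively closed under
rational transductions, boundedness is decidable if and only if emptiness
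is. With the reachability algorithm of Guttenberg, Keskin, and Meyer
\cite{gkm}, this settles pushdown vector addition systems.

A reduction to emptiness cannot handle a stack together with resets,
affine updates, or lossy channels. Indeed, Schmitz and Zetzsche \cite{sz}
proved that control-state reachability is undecidable with a stack and a
single reset counter. On the other hand, Leroux, Praveen, and Sutre
\cite{lps} decide termination and finiteness of the reachability set for
well-structured pushdown systems.

\paragraph{This Work}
We show that trace boundedness is decidable for cd-WSTS with a stack,
provided that one can accelerate along bounded context-free languages
(Theorem~\ref{th:main}). Without a stack, ordinary acceleration suffices,
so the theorems of \cite{cfs} and \cite{gs} are both special cases. We
then prove that all affine counter systems, all functional lossy channel
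systems, and their products meet this requirement. For them the result is
unconditional (Theorem~\ref{th:cc}).

Section~\ref{sec:amb} relaxes determinism, which improves on \cite{cfs}
even without a stack. Finite ambiguity suffices in general. For counters
and channels we establish a growth gap: a trace set is either bounded or
has $n^{\Omega(\log n)}$ words of length at most $n$. This allows any
ambiguity in $n^{o(\log n)}$, and in particular polynomial ambiguity.

Section~\ref{sec:undec} shows that the natural further strengthenings
fail. The problem is undecidable with ambiguity $n^{O(\log n)}$, with a
stack and only ordinary acceleration, with final states for the pushdown
automaton, and with a stack of order two.

\section{Background}

\subsection{A Running Example}\label{sub:ex}
Consider two counters $x,y$, initially zero, and four actions: $g$
increments $x$, a call $a$ subtracts $2$ from $x$, a return $b$ increments
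$y$, and $e$ performs $(x,y):=(y,0)$. A recursive program issues the
prefixes of $g^*\{a^nb^ne\mid n\ge1\}^*$. The executable ones are the
prefixes of the words
\[
 g^{n_0}\,a^{n_1}b^{n_1}e\cdots a^{n_k}b^{n_k}e
 \qquad\text{with }2n_{i+1}\le n_i ,
\]
and they form an unbounded language. No single round restores the limit
state $(\omega,0)$, since $a^nb^ne$ leads from it to $(n,0)$. Accelerating
$a$ and $b$ separately would forget that calls match returns. We shall
instead accelerate the whole family $\{a^nb^ne\mid n\ge 1\}$.

\subsection{Definitions}

\subsubsection{Languages}
We write $\Pref(L)$ for the set of prefixes of words of $L$. Bounded
languages are closed under subsets, finite unions, concatenation, factors,
and homomorphisms. In a trim deterministic finite automaton (DFA) for a
bounded language, each strongly connected component is a simple cycle or
has no edge \cite{gs}. If $B$ is context-free and $z_1,\dots,z_k$ are
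words, then $\{(n_1,\dots,n_k)\mid z_1^{n_1}\cdots z_k^{n_k}\in B\}$ is
effectively semilinear, by Parikh's Theorem. Semilinear sets are
effectively the Presburger definable sets.

\subsubsection{Periods}
A word $w$ has \emph{period} $p\ge1$ if $w[i]=w[i+p]$ whenever
$1\le i\le|w|-p$. Its least period is $\per(w)$. Multiples of a period
are periods, and factors inherit periods. For nonempty words
$z_1,\dots,z_k$, the \emph{broken language} $\Br(z_1,\dots,z_k)$ consists
of the words of $z_1^*\cdots z_k^*$ that do not have period
$|z_1|\cdots|z_k|$. It is regular and bounded. A \emph{slice} of a
language $L$ is a language $L\cap z_1^*\cdots z_k^*$, and a \emph{broken
slice} is a language $L\cap\Br(z_1,\dots,z_k)$.

\begin{lemma}\label{lem:per}\leavevmode
\begin{enumerate}
\item If words $w_m$ do not have period $P$, but contain factors of period
$P$ whose lengths tend to infinity, then $\per(w_m)\to\infty$.
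\item For each $m$, a broken language has finitely many words $w$ with
$\per(w)\le m$.
\item If for each $m$ some word of $L$ has $m$ disjoint factors of least
period greater than $m$, then $L$ is unbounded.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose that $w$ has period $p$ and a factor of length $p+P$ with
period $P$. Given $i\le|w|-P$, choose $i'\equiv i\pmod p$ among the first
$p$ positions of this factor. Then $w[i]=w[i']=w[i'+P]=w[i+P]$, so $w$ has
period $P$.

(2) A long word of $z_1^*\cdots z_k^*$ contains a long power of some
$z_i$, so (1) applies.

(3) Suppose $L\subseteq z_1^*\cdots z_k^*$, and take $m\ge k$ and
$m\ge\max_i|z_i|$. Each of the $m$ factors must straddle one of the $k-1$
boundaries between powers, which is impossible.
\end{proof}

\subsubsection{Complete WSTS}
A \emph{cd-WSTS} $\Sys$ \cite{fg,cfs} has a set of states $S$, an initial
state $s_0$, and a finite alphabet $\Sigma$. The set $S$ is a continuous
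directed complete partial order, and $\le$ is a well quasi ordering: every
infinite sequence has an infinite nondecreasing subsequence. A set is
\emph{open} if it is upward closed and meets every directed set whose least
upper bound (lub) it contains. For finite $F$, the complement of the
downward closure $\dc F$ is open. Each letter, and thus each word $w$,
acts as a monotone partial function $s\mapsto w(s)$ under which preimages
of open sets are open. We write $T(s)$ for the set of words defined at
$s$. The system is \emph{$\infty$-effective} if
$u^\omega(s)=\mathsf{lub}_n\,u^n(s)$ is computable whenever $s\le u(s)$.

\subsubsection{Stacks}
We add a stack by synchronizing $\Sys$ with a possibly nondeterministic
pushdown automaton in which all configurations accept. Equivalently, we
are given a prefix-closed context-free language $K\subseteq\Sigma^*$, and
the \emph{trace set} of the combined system is
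\[ T=T(s_0)\cap K . \]
The case $K=\Sigma^*$ is that of \cite{cfs}. If $\Sys$ has one state and
enables every letter, then $T=K$. This is the case of \cite{gs}, because
$L$ is bounded if and only if $\Pref(L)$ is.

Discarding the trivial case $K\subseteq\{\varepsilon\}$, fix a grammar for
$K\setminus\{\varepsilon\}$ in quadratic Greibach normal form, with axiom
$A_0$ and only productive nonterminals. If $K$ is given as a regular
language, take a right-linear grammar. A production $A\to a\beta$, where
$|\beta|\le2$, yields the stack moves $A\gamma\ru{a}\beta\gamma$. Then
$K=\{w\mid\exists\gamma,\ A_0\ru{w}\gamma\}$, and a move changes the stack
height by at most one. For nonterminals $A,A'$ and $z\in\Sigma^+$, put
\begin{align*}
 L(A)&=\{w\mid A\ru{w}\varepsilon\},\qquad
 L(A,A')=\{w\mid\exists\gamma,\ A\ru{w}A'\gamma\},\\
 \Ret(A,z)&=\{q\mid\exists k,\gamma,\ A\ru{z^k}A\gamma\text{ and }
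 \gamma\ru{q}\varepsilon\}.
\end{align*}
In the last definition we say that $k$ \emph{pays for} $q$. These
languages are effectively context-free. For $\Ret(A,z)$, add a production
$A\to\#$ and take the left quotient by $z^*\#$ of the words derived from
$A$ that contain exactly one $\#$. Both $L(A,A)$ and $\Ret(A,z)$ are
submonoids of $\Sigma^*$. If $k$ pays for $q$ and $k'$ pays for $q'$, then
$k+k'$ pays for $qq'$.

\subsection{Working Hypotheses}
We assume throughout that the states are recursively enumerable, that
$\le$ is decidable, and that the letters act computably, with decidable
domains. We need the following form of acceleration.

\begin{definition}
Let $B\subseteq\Sigma^*$. We write $s\app Bt$ if every open set containing
$t$ contains $w(s)$ for some $w\in B$. We write $s\appi Bt$ if every such
set contains $w(s)$ for infinitely many $w\in B$. A cd-WSTS is
\emph{cf-effective} if, given states $s,t$ and a bounded context-free
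language $B$, one can decide
\[ \text{(E1) whether }B\cap T(s)=\emptyset,\qquad
   \text{(E2) whether }s\appi Bt . \]
\end{definition}

In the running example, $(\omega,0)\appi B(\omega,0)$ for
$B=\{a^nb^ne\mid n\ge1\}$. Both relations are preserved when $s$ grows or
$t$ shrinks. Moreover, $s\app Bt$ holds if and only if $s\appi Bt$ or
$t\le w(s)$ for some $w\in B$. Indeed, if there is no such $w$, then
removing finitely many sets $\dc w(s)$ from an open neighborhood of $t$
leaves an open neighborhood of $t$. Thus (E2) makes $\app B$
semi-decidable.

\begin{lemma}\label{lem:reg}
If $\Sys$ is $\infty$-effective, then \textup{(E1)} and \textup{(E2)} are
decidable for bounded regular languages $B$.
\end{lemma}
\begin{proof}
Put $\nat_\omega=\nat\cup\{\omega\}$, give $S\times\nat_\omega$ the product
topology, and let words act on it by $w(s,\ell)=(w(s),\ell+|w|)$. We
compute a finite set $F$ such that $\dc F$ is the topological closure of
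$\{w(s,0)\mid w\in B\}$. Then (E1) asks whether $F=\emptyset$, and (E2)
whether $(t,\omega)\in\dc F$.

The language $B$ is effectively a finite union of languages
$v_0u_1^*v_1\cdots u_k^*v_k$ with nonempty $u_i$. By continuity, replacing
a set by its closure does not change the closure of its image under a
language. So it suffices to apply $u^*$ to one point $(s,\ell)$. Iterate
$u$ on $s$ until it is undefined, in which case the image is finite, or
until $u^e(s)\le u^{e+p}(s)$ for some $e$ and $p\ge1$. In the second case
take the points $u^n(s,\ell)$ for $n<e$ and
$((u^p)^\omega(u^{e+r}(s)),\omega)$ for $r<p$.
\end{proof}

\section{Deciding Trace Boundedness with a Stack}\label{sec:dec}

\begin{theorem}\label{th:main}
Let $\Sys$ be a cd-WSTS and $K$ a prefix-closed context-free language.
Suppose that $\Sys$ is cf-effective, or that $\Sys$ is $\infty$-effective
and $K$ is regular. Then it is decidable whether $T=T(s_0)\cap K$ is
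bounded. If it is, one can compute words with
$T\subseteq w_1^*\cdots w_k^*$.
\end{theorem}

We keep the plan of \cite{cfs} and run two semi-algorithms in parallel.
Both have to change, because coverability is now undecidable and
configurations are no longer well quasi ordered.

\subsection{Trace Boundedness}
Enumerate the languages $R=\Pref(w_1^*\cdots w_k^*)$. Since $T$ is
prefix-closed, $T\subseteq R$ if and only if $T$ misses
$R\Sigma\setminus R$. This is question (E1) for $s_0$ and the bounded
language $K\cap(R\Sigma\setminus R)$. The search succeeds exactly when $T$
is bounded. A bounded expression for $R$ is obtained by inserting
$a_1^*\cdots a_r^*$ after each $w_i^*$, where $w_i=a_1\cdots a_r$.

\subsection{Trace Unboundedness}

\subsubsection{Left and Right Forks}
Our witnesses combine the increasing forks of \cite{cfs} with the
distinction made in \cite{gs} between the left and right contexts of a
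nonterminal.

\begin{definition}
Let $A$ be a nonterminal, $B_0$ a slice of $L(A_0,A)$, and $t$ a state.
A \emph{left fork} consists of these and a broken slice $Q$ of $L(A,A)$
such that
\[ s_0\app{B_0}t\appi Qt . \]
A \emph{right fork} consists of these, a state $s$, a word $z\in\Sigma^+$,
a slice $B_1$ of $L(A)$, and a broken slice $Q$ of $\Ret(A,z)$ such that,
with $U=L(A,A)\cap z^*$,
\[ s_0\app{B_0}s\appi Us\app{B_1}t\appi Qt . \]
\end{definition}

A right fork describes unboundedness that appears only while the stack is
popped, as in $\Pref\{a^nw\mid n\ge0,\ w\in\{c,d\}^n\}$.

\begin{proposition}\label{prop:fork}
The trace set $T$ is unbounded if and only if there is a left or a right
fork.
\end{proposition}

Forks are finite objects, and being a fork is semi-decidable by (E2). When
$K$ is regular, all the languages submitted to (E1) and (E2) are regular,
and Lemma~\ref{lem:reg} applies. Theorem~\ref{th:main} therefore follows
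from Proposition~\ref{prop:fork}, whose two directions are
Lemmas~\ref{lem:sound} and~\ref{lem:complete}.

\subsubsection{A Fork Implies Unboundedness}

\begin{lemma}\label{lem:sound}
Given a fork, put $X=Q^*\cap T(t)$, and let $Y\subseteq X$ be finite.
\begin{enumerate}
\item There is a word $w$ with $wY\subseteq T$.
\item The language $X_Y=\{x\in Q^*\mid xY\subseteq X\}$ contains infinitely
many words of $Q$, and is unbounded.
\end{enumerate}
In particular, $T$ is unbounded.
\end{lemma}
\begin{proof}
The states at which finitely many given words are all defined form an open
set. Hence, for any states $r,r'$,
\begin{equation}\label{eq:back}
 r\app Br'\text{ and }Y'\subseteq T(r')\text{ finite}
 \quad\Longrightarrow\quad wY'\subseteq T(r)\text{ for some }w\in B ,
\end{equation}
and there are infinitely many such $w$ if $r\appi Br'$.

(1) For a left fork, \eqref{eq:back} gives $w\in B_0$ with
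$wY\subseteq T(s_0)$. Also $wY\subseteq L(A_0,A)L(A,A)\subseteq K$.

For a right fork, let $k_y$ pay for $y$, for each $y\in Y$. The set
$E=\{k\mid z^k\in U\}$ is an infinite submonoid of $\nat$, so it contains
all large multiples of its gcd. It also contains every $k_y$. Apply
\eqref{eq:back} three times to find $w_1\in B_1$, then $z^n\in U$, then
$w_0\in B_0$, such that $w_0z^nw_1Y\subseteq T(s_0)$. In the second step
choose $n$ so large that $n-k_y\in E$ for all $y\in Y$. For each $y$ we
then have moves
\[
 A_0\ru{w_0z^{n-k_y}}A\gamma'\ru{z^{k_y}}A\gamma\gamma'
 \ru{w_1}\gamma\gamma'\ru{y}\gamma' ,
\]
so $w_0z^nw_1y\in K$.

(2) The first assertion is \eqref{eq:back} for $t\appi Qt$. Apply it to
$Y$, then to $q_1Y$, and so on. By Lemma~\ref{lem:per}(2) we obtain
$q_m\cdots q_1\in X_Y$ with $q_i\in Q$ and $\per(q_i)>m$ for all $i$.
Lemma~\ref{lem:per}(3) shows that $X_Y$ is unbounded.

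Finally, $X=X_{\{\varepsilon\}}$ is unbounded, and by (1) it consists of
suffixes of words of $T$.
\end{proof}

\subsubsection{Unboundedness Implies a Fork}
The first step adapts the removal of loops from \cite{cfs}.

\begin{lemma}\label{lem:skel}
If $T$ is unbounded, there are languages $R_n=u_n^+x_n$ for $n\ge1$, where
$u_n\ne x_n$ are words of length $n!$, such that $(R_1\cdots R_m)^{-1}T$ is
unbounded for every $m$.
\end{lemma}
\begin{proof}
Let $L$ be unbounded. There are finitely many languages $R=u^+x$ with
$u\neq x$ of length $n!$. A word that lies in no $R\Sigma^*$ lies in
$u^*\Sigma^{<n!}$ for some $u$ of length $n!$, and these words form a
bounded language. Hence some $R(R^{-1}L)$ is unbounded, and so is
$R^{-1}L$. Apply this for $n=1,2,\dots$, starting with $L=T$.
\end{proof}

\begin{lemma}\label{lem:complete}
If $T$ is unbounded, then there is a left or a right fork.
\end{lemma}
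\begin{proof}
By Lemma~\ref{lem:skel} and prefix closure, for each $m$ there is a run
$\rho_m$ from the configuration $(s_0,A_0)$ whose label is a product of $m$
\emph{blocks}, the $n$th of which lies in $R_n$. The $n$th block does not
have period $n!$, so its least period exceeds $n$. For $n<m$, let $h_n$ be
the least stack height in the $n$th block of $\rho_m$, endpoints included.
Let $p_n$ be the first position of the block with this height. The run
continues after this block, so $h_n\ge1$. These quantities depend on $m$,
which we leave implicit.

\emph{Passing to the limit.}
A \emph{mark} is a choice of a position in $\rho_m$ for almost all $m$.
Examples are the initial position and each $p_n$. Given countably many
marks, a diagonal extraction yields an infinite set of indices $m$ along
which
\begin{itemize}
\item the state of $\Sys$ at each mark $p$ is eventually nondecreasing; we
write $s(p)$ for the lub of this nondecreasing tail;
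\item each block, and each factor between two marks, is eventually constant
or has length tending to infinity;
\item each of countably many prescribed quantities with finite range is
eventually constant. We include the top stack symbol at each mark and the
outcome of each comparison $h_n\le h_{n'}$.
\end{itemize}
From now on, each assertion about the runs is meant for almost all $m$ in
this set.

Let $p\le p'$ be marks, and let $w_m$ be the factor between them. The state
of $\rho_m$ at $p'$ is at most $w_m(s(p))$, by monotonicity. Therefore
\begin{equation}\label{eq:mark}
 \text{every open set containing $s(p')$ contains $w_m(s(p))$ for almost
 all $m$.}
\end{equation}
So if $w_m\in B$, then $s(p)\app Bs(p')$. If also $|w_m|\to\infty$, then
$s(p)\appi Bs(p')$. If $w_m$ is a constant $w$, then $s(p')\le w(s(p))$.
Note also that all factors read before $p_n$ belong to one bounded
language, namely the set of factors of $R_1\cdots R_n$.

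\begin{claim}\label{cl:loop}
Let $\Lambda$ be a submonoid of $\Sigma^*$, and let $n_1<n_2<\cdots$.
Suppose that the factor $v_{ij}$ between $p_{n_i}$ and $p_{n_j}$ lies in
$\Lambda$ whenever $i<j$. Then $s(p_{n_i})\appi Qs(p_{n_i})$ for some $i$
and some broken slice $Q$ of $\Lambda$.
\end{claim}
\begin{proof}[Proof of the claim]
Passing to a subsequence, assume that the states $t_i=s(p_{n_i})$ are
nondecreasing and that $n_{i+1}\ge n_i+2$. Then no $v_{ij}$ is empty.

Suppose first that some block $n>n_1$ has length tending to infinity. Its
least period tends to infinity by Lemma~\ref{lem:per}(1). Fix $j$ with
$n_j>n$. The factor $v_{1j}$ contains this block, so its least period also
tends to infinity. It stays in a fixed bounded language, hence it lies in
a broken slice $Q$ of $\Lambda$ for almost all $m$. Thus
$t_1\appi Qt_j\ge t_1$.

Otherwise $v_{ij}$ is constant whenever $2\le i<j$. Put $u=v_{23}$, and
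take $j$ so large that $v=v_{3j}$ contains a block of index at least $|u|$.
Then $v$ does not have period $|u|$. Moreover
\[ t_3\le u(t_2)\le u(t_3)\qquad\text{and}\qquad t_3\le t_j\le v(t_3). \]
Hence every word $u^kv$ lies in $\Lambda$ and sends $t_3$ above $t_3$. By
Lemma~\ref{lem:per}(1), $\per(u^kv)\to\infty$. So almost all these words
lie in $Q=\Lambda\cap\Br(u,v)$, and $t_3\appi Qt_3$.
\end{proof}

Call $n$ a \emph{stair} if $h_n\le h_{n'}$ for each $n'>n$. The positions
of an infinite run below which the stack never drops again play the same
role in \cite{lps}. Here, however, there may be only finitely many stairs,
because the heights depend on $m$.

\emph{Case 1: there are infinitely many stairs.}
Choose infinitely many stairs $n$ with the same top symbol $A$ at $p_n$.
Between two of these marks the stack never drops below its height at the
first one, so the factor read lies in $L(A,A)$. Claim~\ref{cl:loop} gives
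$t=s(p_n)$ and a broken slice $Q$ of $L(A,A)$ with $t\appi Qt$. The
prefixes ending at $p_n$ lie in a slice $B_0$ of $L(A_0,A)$, so
$s_0\app{B_0}t$. This is a left fork.

\emph{Case 2: there is $n_0\geq 1$ such that no $n\ge n_0$ is a stair.}
Let $n_{i+1}$ be the least $n>n_i$ with $h_n<h_{n_i}$. For $i\ge1$, all
heights in the interval $[p_{n_0},p_{n_i})$ exceed $h_{n_i}$. Let
$r_i\le p_{n_0}$ be the least position such that all heights in
$[r_i,p_{n_i})$ exceed $h_{n_i}$. The initial height is $1\le h_{n_i}$, so
$r_i>0$ and the height at $r_i$ is exactly $h_{n_i}+1$. If $\gamma_i$ is
the stack at $p_{n_i}$, then the stack at $r_i$ is therefore $A_i\gamma_i$
for a nonterminal $A_i$. For $1\le i<j$ we have
\[ r_j<r_i<p_{n_i}<p_{n_j}. \]
The three factors $u,w,q$ between these consecutive marks are read without
touching $\gamma_j$. Writing $\gamma_i=\beta\gamma_j$, we get
\begin{equation}\label{eq:nest}
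 A_j\ru{u}A_i\beta,\qquad A_i\ru{w}\varepsilon,\qquad
 \beta\ru{q}\varepsilon .
\end{equation}

Extract once more, with the $r_i$ among the marks. Each $r_i$ lies in a
block $u_l^ex_l$ with $l\le n_0$. We make the following data constant: the
index $l$, whether $r_i$ lies in the part $u_l^e$, and its offset in the
block modulo $|u_l|$. The marks $r_i$ are pairwise distinct, and the parts
$x_1,\dots,x_{n_0}$ have a fixed total length. So only finitely many $r_i$
lie in those parts. We can thus keep an infinite set $I$ of indices $i$
such that
\begin{itemize}
\item all $A_i$ equal one nonterminal $A$;
\item all $r_i$ lie in the same part $u_l^e$, at the same offset modulo
$|u_l|$;
\item the states $s(r_i)$ are nondecreasing in $i$.
\end{itemize}
Let $z$ be the conjugate of $u_l$ that starts at this offset. For $i<j$ in
$I$, the word $u$ of \eqref{eq:nest} lies in $U=L(A,A)\cap z^*$ and has
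length at least $j-i$. Consequently $q\in\Ret(A,z)$.

Put $s=\mathsf{lub}_{i\in I}\,s(r_i)$. Since $r_i\le p_{n_0}$, a single
slice $B_0$ of $L(A_0,A)$ contains the prefixes ending at $r_i$ for all
$i\in I$. Let $O$ be an open set containing $s$. It contains $s(r_i)$ for
some $i\in I$. By \eqref{eq:mark} it contains $w_0(s_0)$ for some
$w_0\in B_0$. For each $j>i$ in $I$ it also contains $u(s(r_j))$, and
hence $u(s)$, for some $u\in U$ with $|u|\ge j-i$. This proves
$s_0\app{B_0}s\appi Us$.

Finally, apply Claim~\ref{cl:loop} to $\Ret(A,z)$ and $(n_i)_{i\in I}$. It
gives $i\in I$ and a broken slice $Q$ of $\Ret(A,z)$ such that
$t=s(p_{n_i})$ satisfies $t\appi Qt$. The factors between $r_i$ and
$p_{n_i}$ lie in a slice $B_1$ of $L(A)$, so $s\ge s(r_i)\app{B_1}t$. This
is a right fork.
\end{proof}

\section{Affine Counters and Lossy Channels}\label{sec:cc}

An \emph{affine map} is a partial function $f(x)=Mx+b$ on $\nat^d$, where
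$M\in\nat^{d\times d}$, $b\in\mathbb Z^d$, and $\dom f$ is an upward-closed
set, given by a finite basis, on which $f$ is nonnegative. Affine maps are
effectively closed under composition.

A \emph{counter-channel system} has $d$ counters and finitely many
channels. Each letter applies an affine map to the counters and performs a
fixed sequence of channel operations. A write appends a message. A read
of a message deletes the shortest prefix ending with that message, and is
undefined if there is none. This functional semantics has the same traces
as the usual lossy one.

These systems are completed into cd-WSTS with the same traces
\cite{fg,cfs}. Counters then range over $\nat_\omega$, with
$0\cdot\omega=0$. Channels hold concatenations of atoms $(a+\varepsilon)$
and $\Gamma^*$, ordered by language inclusion.

\begin{theorem}\label{th:cc}
Counter-channel systems are cf-effective. Hence trace boundedness is
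decidable for pushdown systems with affine counters and lossy channels.
\end{theorem}

Verification along bounded expressions is usually reduced to Presburger
arithmetic, as in the work of Esparza, Ganty, and Majumdar \cite{egm}.
This works for channels, but the iterates of an affine map need not be
Presburger definable. We use a Presburger relaxation that becomes exact
along rays. The idea of instantiating bounded variables and scaling the
others comes from the treatment of monotone Diophantine inequalities by
Givan, McAllester, Witty, and Kozen \cite{gmwk}.

\subsection{Relaxing an Affine Loop}
For $\xi\in\nat_\omega^d$, let $V_\xi$ be the set of $x\in\nat^d$ that agree
with $\xi$ on its finite coordinates. Such an $x$ is \emph{$N$-large} if
all its other coordinates are at least $N$. An inequality $y\le f^n(x)$
includes the assertion that $f^n(x)$ is defined.

\begin{lemma}\label{lem:relax}
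Let $f(x)=Mx+b$ be an affine map such that $M$ and $M^2$ have the same zero
entries. Suppose that $f^k(\xi)$ is defined for all $k$. One can compute a
Presburger formula $\Phi(x,n,y)$ such that, for $x\in V_\xi$,
\begin{enumerate}
\item $y\le f^n(x)$ implies $\Phi(x,n,y)$;
\item for each $C$ there is $N$ such that the converse holds whenever
$n\ge N$, $x$ is $N$-large, and all entries of $y$ are at most $Cn$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x(k)\in\mathbb Z^d$ be the $k$th iterate of $x\mapsto Mx+b$, ignoring
the domain. Call $(x,k)$ \emph{legal} if $x\in V_\xi$ and $f^k(x)$ is
defined. For fixed $k$, continuity shows that $(x,k)$ is legal for all
sufficiently large $x$. Moreover $x(k)$ agrees with $f^k(\xi)$ on the
finite coordinates of the latter, and tends to infinity with $x$ on the
others.

Call a function $\varphi(x,k)$
\begin{itemize}
\item \emph{tame} if, for some $k_0$, it equals
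$\alpha\cdot x+\beta k+\pi(k)$ for all $x\in V_\xi$ and $k\ge k_0$. Here
$\alpha\ge0$ is supported on the $\omega$-coordinates of $\xi$, the function
$\pi$ is periodic, and all data are rational. It is \emph{flat} if
moreover $\alpha=0$ and $\beta=0$;
\item \emph{fast} if for each $C$ there is $N$ such that
$\varphi(x,k)\ge Ck$ for all legal $(x,k)$ with $k\ge N$ and $x$
$N$-large.
\end{itemize}
We classify each coordinate $x(k)_i$ as tame, with explicit data, or as
fast. Draw an edge $j\to i$ when $M_{ij}>0$. This graph is transitive.
Treat its strongly connected components $H$ in topological order. For
$i\in H$, the \emph{input}
\[ g_i(x,k)=b_i+\sum_{j\notin H}M_{ij}\,x(k)_j \]
is tame or fast by induction, and is at least $b_i$ on legal pairs.

If $H=\{i\}$ and $M_{ii}=0$, then $x(k+1)_i=g_i(x,k)$, and we are done.
Otherwise $M_{ij}\ge1$ for all $i,j\in H$, by transitivity.

Suppose that some input $g_i$ is fast, or tame but not flat. On legal
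pairs we have $x(k)_i\ge\sum_{l<k}g_i(x,l)$. For sufficiently large $x$,
this sum has a quadratic lower bound in $k$ if $g_i$ is fast, or tame with
$\beta>0$. The same holds if $\beta<0$, because then
\[ g_i(x,l)\ge g_i(x,k)+|\beta|(k-l)-O(1)\ge|\beta|(k-l)-O(1)
   \qquad(k_0\le l<k). \]
If $\beta=0$ and $\alpha\ne0$, then all terms with $l\ge k_0$ exceed any
given constant once $x$ is large enough. In every case coordinate $i$ is
fast. So is each $j\in H$, since $x(k+1)_j\ge x(k)_i+b_j$.

Suppose now that all inputs are flat, with a common threshold $k_0$ and a
common period $p$. If $H=\{i\}$ and $M_{ii}=1$, then $x(k)_i$ is
$x(k_0)_i$ plus a partial sum of a periodic sequence, so it is tame.
Otherwise each column of $M$ restricted to $H\times H$ has sum at least
$2$. Put $\tau(k)=\sum_{i\in H}x(k)_i$ and $c=\sum_i|b_i|$. On legal
pairs,
\[ \tau(k+1)-c\ge2(\tau(k)-c)\qquad\text{and}\qquad
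   x(k+1)_i\ge\tau(k)-c\quad(i\in H). \]
Compute $f^k(\xi)$ for $k\ge k_0$ until its sum over $H$ exceeds $c$, or
until the pair formed by its $H$-part and $k\bmod p$ repeats. In the first
case $\tau$ grows exponentially for all large $x$, and all of $H$ is fast.
In the second case the $H$-part of $x(k)$ is eventually periodic and
independent of $x$, hence tame. This completes the classification.

Let $k_0$ now be a common threshold for all tame coordinates. Put
$F(x,k)=x(k)$ for $k<k_0$. For $k\ge k_0$, let $F(x,k)$ be $x(k)$ with its
fast coordinates replaced by $\omega$. The condition
\[
 \Phi(x,n,y):\qquad y\le F(x,n)\ \text{ and }\ F(x,k)\in\dom f
 \text{ for all }k<n
\]
is Presburger definable. Property (1) holds because $F(x,k)\ge x(k)$.

For (2), enlarge $C$ beyond all entries of the basis of $\dom f$. Let
$N_1>k_0$ be a threshold for $C$ in all fast coordinates. Take $N\ge N_1$
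such that $(x,N_1)$ is legal for all $N$-large $x$. Assume $\Phi(x,n,y)$
and the conditions of (2). If $(x,k)$ is legal and $N_1\le k<n$, then the
fast coordinates of $x(k)$ are at least $C$. Thus $F(x,k)\in\dom f$
implies $x(k)\in\dom f$. By induction, $(x,n)$ is legal. The fast
coordinates of $x(n)$ are at least $Cn$, so $y\le x(n)$.
\end{proof}

\subsection{Solving Systems of Loops}

\begin{lemma}\label{lem:ray}
Let $W\subseteq\nat^r$ be defined by the conjunction of a Presburger
formula and finitely many constraints $y\le f^n(x)$, where $f$ is an affine
map, $n$ a variable, and $x,y$ tuples of variables. One can compute
finitely many linear sets that cover $W$ and have the following property.
If one of them has base $p$ and its periods sum to $p'$, then
$p+\lambda p'\in W$ for all large $\lambda\in\nat$.
\end{lemma}
\begin{proof}
The matrix of some power $f^P$ has an idempotent zero pattern. Replace
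$y\le f^n(x)$ by $y\le(f^P)^{n'}(x')$ and the Presburger condition
\[ \bigvee_{j<P}\bigl(n=j+Pn'\wedge x'=f^j(x)\bigr). \]
The new variables can be projected away at the end. So we may assume that
all matrices are as in Lemma~\ref{lem:relax}.

Decompose the solution set of the Presburger formula into linear sets, and
process each linear set $Z$ as follows. For each constraint $y\le f^n(x)$,
let $\xi$ record the coordinates of $x$ that are constant on $Z$, with
$\omega$ elsewhere. We can decide whether all $f^k(\xi)$ are defined, by
iterating until failure or until an increasing pair appears. If some
$f^k(\xi)$ is undefined, or if $n$ is constant on $Z$, then only finitely
many values of $n$ are possible. The constraint is then Presburger
definable on $Z$, and we keep it. Otherwise we replace it by the formula
of Lemma~\ref{lem:relax}.

Intersect $Z$ with the resulting formulas, and decompose the intersection
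into linear sets $Z'$. They cover $W\cap Z$. If $Z'$ has more constant
variables than $Z$, process it recursively; this recursion terminates.
Otherwise output $Z'$. Along its ray $p+\lambda p'$, every variable that is
not constant on $Z$ is an affine function of $\lambda$ with positive slope.
So for large $\lambda$, Lemma~\ref{lem:relax}(2) applies to every
constraint that was replaced, and $p+\lambda p'\in W$.
\end{proof}

\subsection{Accelerating Bounded Context-Free Languages}
For a completed state $s$, let $s^{[\ell]}$ be the ordinary state obtained
by replacing $\omega$ with $\ell$, each atom $(a+\varepsilon)$ with $a$,
and each atom $\Gamma^*$ with the $\ell$th power of a word listing
$\Gamma$. These states are nondecreasing with lub $s$, and their upward
closures form a base of open neighborhoods of $s$. The next lemma implies
Theorem~\ref{th:cc}. Its quantitative part will be used in
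Section~\ref{sec:amb}.

\begin{lemma}\label{lem:lin}
Questions \textup{(E1)} and \textup{(E2)} are decidable for counter-channel
systems. If $B$ is bounded context-free and $s\app Bt$, there are a
constant $C\in\nat$ and words $w_\lambda\in B$, for $\lambda\ge1$, with
\[ |w_\lambda|\le C\lambda\qquad\text{and}\qquad
   w_\lambda(s^{[C\lambda]})\ge t^{[\lambda]} . \]
If $s\appi Bt$, their lengths can be taken strictly increasing.
\end{lemma}
\begin{proof}
Let $B\subseteq z_1^*\cdots z_k^*$, and write $w=z_1^{n_1}\cdots z_k^{n_k}$.
We express the condition
\begin{equation}\label{eq:sys}
 w\in B\quad\text{and}\quad w(s^{[m]})\ge t^{[\ell]}
\end{equation}
on $m,\ell,n_1,\dots,n_k$ in the form required by Lemma~\ref{lem:ray}.
Membership in $B$ is Presburger definable. For the counters, use
constraints $x^i\le z_i^{n_i}(x^{i-1})$ with new tuples of variables $x^i$,
where $x^0$ and $x^k$ equal the counter parts of $s^{[m]}$ and
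$t^{[\ell]}$.

For a channel, we ask that the following sequence be executable from the
empty channel: write the contents of $s^{[m]}$, perform the operations of
$w$, and read the contents of $t^{[\ell]}$. This sequence has the form
$y_1^{e_1}\cdots y_j^{e_j}$, with fixed words $y_i$ and exponents among
$1,m,\ell,n_1,\dots,n_k$. Reads follow the leftmost embedding. So the
sequence is executable if and only if, in each of its prefixes, the word
read is a scattered subword of the word written.

A prefix has the form $y_1^{e'_1}\cdots y_j^{e'_j}y$, with $y$ in a finite
set. For fixed $y$, consider the pairs of exponent vectors $(e',e'')$ such
that the word read for $e'$ is a subword of the word written for $e''$. The
subword relation is rational, and rational relations are closed under
inverse homomorphisms and restriction to regular sets. By Parikh's
Theorem, these pairs form an effectively semilinear set. Setting $e'=e''$
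and quantifying over prefixes gives a Presburger formula for the channel.

Now apply Lemma~\ref{lem:ray}. Take for $t$ the least state. By
continuity, $B\cap T(s)\ne\emptyset$ if and only if \eqref{eq:sys} has a
solution, that is, if and only if some linear set is output. For arbitrary
$t$, we have $s\app Bt$ if and only if $\ell$ is unbounded on the
solutions. After adding the constraint $|w|\ge\ell$, the same criterion
characterizes $s\appi Bt$. In both cases, $\ell$ is unbounded if and only
if it is nonconstant on some output linear set, which is decidable.

Along the ray of such a set, $m$, $\ell$, and $|w|$ are affine in
$\lambda$, and $\ell$ has slope at least one. Shifting $\lambda$ by a
constant gives the words $w_\lambda$. Under the constraint $|w|\ge\ell$,
the slope of $|w|$ is positive too.
\end{proof}

\section{Relaxing Determinism}\label{sec:amb}

As in \cite{cfs}, a nondeterministic system is presented by a deterministic
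one and a letter-to-letter labeling $\sigma$ of $\Sigma$. Its trace set is
$\sigma(T)$. Its \emph{ambiguity} at $n$ is the largest number of words of
$T$ of length at most $n$ that have the same label. The system is
\emph{finitely ambiguous} if this number is bounded independently of $n$.

\begin{theorem}\label{th:amb}
Suppose that the labeled system is finitely ambiguous, or that $\Sys$ is a
counter-channel system and the ambiguity is $n^{o(\log n)}$. Then
$\sigma(T)$ is bounded if and only if $T$ is. Hence
Theorems~\ref{th:main} and~\ref{th:cc} extend to these labeled systems.
\end{theorem}

The ambiguity bound is a promise, and the algorithm does not need to know
it. If $T$ is bounded, then so is $\sigma(T)$. For the converse, we assume
in the rest of this section that $T$ is unbounded, fix a fork, and use the
notation of Lemma~\ref{lem:sound}.

\subsection{Finite Ambiguity}

\begin{lemma}
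If $T$ is unbounded and $\sigma(T)$ is bounded, then the labeled system is
not finitely ambiguous.
\end{lemma}
\begin{proof}
The language $\sigma(X)$ consists of suffixes of words of $\sigma(T)$, so
it is bounded. Take a trim DFA for the prefixes of a bounded expression
containing it. Call a state \emph{full} if all of $\sigma(X)$ can be read
from it. The initial state is full. Choose a finite set $Y\subseteq X$,
containing $\varepsilon$, such that every state from which $\sigma(Y)$ can
be read is full. Choose a full state $e$ from which no full state in
another strongly connected component is reachable.

For $x\in X_Y$, the word $\sigma(x)$ leads from $e$ to a full state, so its
path stays in the component of $e$. This component is at most a simple
cycle. Therefore words of $\Pref(X_Y)$ of equal length have equal labels.

We show by induction on $k$ that some finite $Z\subseteq X_Y$ has $k$
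distinct prefixes of a common length $n$. For $k=1$, take
$Z=\{\varepsilon\}$. Given $Z$, the language $X_{ZY}$ is unbounded while
$\Pref(Q)$ is bounded. Pick $x\in X_{ZY}\setminus\Pref(Q)$, and then
$q\in Q\cap X_Y$ with $|q|\ge|x|+n$. The set $xZ\cup\{q\}\subseteq X_Y$ has
$k+1$ distinct prefixes of length $|x|+n$.

By Lemma~\ref{lem:sound}(1) and prefix closure, $T$ thus contains $k$
distinct words with the same label, for every $k$.
\end{proof}

\subsection{A Growth Gap}
A bounded language has polynomially many words of length at most $n$. If
$\sigma(T)$ is bounded and the ambiguity is $n^{o(\log n)}$, then $T$ has
only $n^{o(\log n)}$ such words. The following theorem therefore completes
the proof of Theorem~\ref{th:amb}. The running example has
$n^{O(\log n)}$ traces of length at most $n$, so the bound is tight.

\begin{theorem}\label{th:gap}
Let $\Sys$ be a counter-channel system and $K$ a prefix-closed context-free
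language. If $T$ is unbounded, then it has $n^{\Omega(\log n)}$ words of
length at most $n$. In particular, it is decidable whether $T$ has
polynomial growth.
\end{theorem}
\begin{proof}
Let $C\ge1$ be a common constant from Lemma~\ref{lem:lin} for all the
relations in the fork. Let $q_\lambda\in Q$ be the words it provides for
$t\appi Qt$. Put $N_i=(2C)^i$ and
\[ Q_i=\{q_\lambda\mid N_i\le\lambda<2N_i\},\qquad
   Y_m=Q_{m-1}\cdots Q_1Q_0 . \]
Each word of $Q_i$ has length at most $N_{i+1}$ and sends $t^{[N_{i+1}]}$
above $t^{[N_i]}$. So $Y_m\subseteq T(t^{[N_m]})$, and its words have
length at most $2N_m$.

\emph{There is a word $w$ of length $O(N_m)$ with $wY_m\subseteq T$.}
We repeat the proof of Lemma~\ref{lem:sound}(1), with Lemma~\ref{lem:lin}
in place of \eqref{eq:back}. For a left fork, nothing more is needed. For
a right fork, let $Q\subseteq\Br(z_1,\dots,z_r)$. The tuples
$(k,n_1,\dots,n_r)$ such that $k$ pays for $z_1^{n_1}\cdots z_r^{n_r}$ form
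a semilinear set. Omitting the periods that change only $k$ shows that
each $q\in Q$ is paid for by some $k=O(|q|)$. We may thus take
$k_y=O(N_m)$ for all $y\in Y_m$. Now choose $w_1$ with index $N_m$ in
Lemma~\ref{lem:lin}, then $z^n$ with index $C'N_m$, then $w_0$ with index
$CC'N_m$. The lengths of the words provided for $U$ are strictly
increasing. So a sufficiently large constant $C'\ge C$ ensures that
$n-k_y\in E$ for all $y$, and $w=w_0z^nw_1$ is as required.

\emph{The set $Y_m$ has $2^{\Omega(m^2)}$ elements.}
Let again $Q\subseteq\Br(z_1,\dots,z_r)$, and put $P=|z_1|\cdots|z_r|$. A
\emph{defect} of $q$ is a position $j$ with $q[j]\ne q[j+P]$. A word of $Q$
has between $1$ and $rP$ defects. So at least $N_i/(rP)$ words of $Q_i$
have the same number of defects. Let $\delta(q)$ be the position of the
last defect of $q$. These words have distinct lengths, hence one of the
functions $\delta(q)$ and $|q|-\delta(q)$ takes at least
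$\sqrt{N_i/(rP)}$ values on them.

If one of these words is a prefix of another, they have the same
$\delta(q)$. If one is a suffix of another, they have the same
$|q|-\delta(q)$. Thus $Q_i$ contains a prefix code or a suffix code of size
at least $\sqrt{N_i/(rP)}$. Keep the codes of the type for which the
product of the sizes is larger, and keep a single word at each other level.
A product of prefix codes is unambiguous, and so is a product of suffix
codes. Therefore
\[ |Y_m|\ge\prod_{i<m}\Bigl(\frac{N_i}{rP}\Bigr)^{1/4}=2^{\Omega(m^2)} . \]

So $T$ has $2^{\Omega(m^2)}$ words of length $O((2C)^m)$ for every $m$,
which is the stated bound.
\end{proof}

\section{Undecidable Cases}\label{sec:undec}

\subsection{Ordinary Acceleration}
One might hope that $\infty$-effectiveness suffices for every context-free
$K$. It does not.

\begin{proposition}\label{prop:inf}
For $K=\Pref(\{a^nb^n\mid n\ge0\}\{c,d\}^*)$, boundedness of $T$ is
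undecidable for $\infty$-effective cd-WSTS over $\nat_\omega$.
\end{proposition}
\begin{proof}
Given a Turing machine, put $a(x)=x+2$ if it halts within $x$ steps, and
$a(x)=x+1$ otherwise. For $x\ge1$, put $b(x)=x-1$ and $c(x)=d(x)=x$. All
letters fix $\omega$, and $s_0=0$. This is a cd-WSTS. Its maps are
strictly increasing on $\nat$, so $u^\omega(x)=x$ if $u(x)=x$, and
$u^\omega(x)=\omega$ if $u(x)>x$. It is thus $\infty$-effective, uniformly
in the machine. If the machine halts, some $a^nb^n$ leads to a positive
value, after which all of $\{c,d\}^*$ is enabled. Otherwise
$T\subseteq a^*b^*$.
\end{proof}

In fact, cf-effectiveness is necessary for any class of cd-WSTS over the
sets $\nat_\omega^d$ that is effectively closed under changing the initial
state and adding counters and Petri net transitions. Start in $s$, and take
$K=\Pref(B\{c,d\}^*)$ with fresh letters $c,d$. If these act as the
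identity, then $T$ is bounded if and only if $B\cap T(s)=\emptyset$. For
(E2), add a counter, initially zero, that every old letter increments. Let
$c$ and $d$ test that the finite coordinates of $t$ are covered, and
decrement the new counter and all the coordinates where $t$ is $\omega$.
Then $T$ is unbounded if and only if $s\appi Bt$.

\subsection{Stronger Control Languages}

\begin{proposition}\label{prop:ctl}
Boundedness of $T(s_0)\cap K$ is undecidable
\begin{enumerate}
\item for one reset counter, if $K$ is an arbitrary context-free language;
\item for a fixed Petri net with two places, if $K$ is a prefix-closed
indexed language.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Take a pushdown system with one reset counter. Let $K_0$ be the
context-free language of the action sequences that reach a given control
state when the counter is ignored. Put $K=K_0\{c,d\}^*$, where $c,d$ are
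fresh and act as the identity. Then $T(s_0)\cap K$ is unbounded if and only
if the control state is reachable, which is undecidable \cite{sz}.

(2) Encode a configuration of a deterministic two-counter Minsky machine as
a product of prime powers, with one prime for each control state, one for
each counter, and one that counts steps. The successor function has the
form $g(n)=r_{n\bmod p}\cdot n$, with rational coefficients $r_j$, and is
undefined on some residues. The orbit of the initial code $n_0$ is finite
if the machine halts, and tends to infinity otherwise.

Let $K$ consist of the prefixes of the words
\[ \prod_{i<k}a^{g(n_i)}\,b^{n_{i+1}}\,c^{g(n_i)}, \]
where $k\ge0$ and $n_1,\dots,n_k\ge1$ are arbitrary, subject to the
exponents being defined. An order-two pushdown automaton can push all the
$n_i$ in unary by silent moves, and then check each factor on disposable
copies of its stack. Hence $K$ is effectively indexed \cite{maslov}.

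Let $a,b,c$ add $(1,0)$, $(-1,1)$, and $(0,-1)$ respectively, starting from
$(0,0)$. The $i$th factor can be completed if and only if
$g(n_i)\ge n_{i+1}\ge g(n_i)$, and it then returns to $(0,0)$. An
executable prefix of it has length at most $3g(n_i)$. So if the machine
halts, $T(s_0)\cap K$ is finite. Otherwise it contains all the prefixes of
an infinite word that has factors $ca^nb$ with $n\to\infty$, and it is
unbounded by Lemma~\ref{lem:per}(3).
\end{proof}

\subsection{Larger Ambiguity}
We refine the reduction given in \cite{cfs} for labeled reset Petri nets.

\begin{proposition}\label{prop:amb}
Trace boundedness is undecidable for labeled reset Petri nets, without a
stack, whose ambiguity is $n^{O(\log n)}$.
\end{proposition}
\begin{proof}
It is undecidable whether a reset Petri net $\mathcal N$ has finitely many
reachable markings \cite{dfs}. As in \cite{cfs}, build a net that simulates
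$\mathcal N$ and may then switch, once and for all, to removing its tokens
one at a time. Each removal can be labeled $c$ or $d$. All other
transitions, including those added below, are labeled $a$.

Add two places $x,y$ and a finite control. The new net first puts any
number of tokens in $x$. Before each step of the previous net, it must then
complete a \emph{round}:
\begin{enumerate}
\item any number of times, take two tokens from $x$ and put one in $y$,
and then reset $x$;
\item any number of times, move a token from $y$ to $x$, and then reset
$y$;
\item check that $x$ is not empty.
\end{enumerate}
A round at least halves $x$. A run of length at most $n$ therefore starts
at most $\log_2n+1$ rounds, each offering $O(n^2)$ choices. So there are
only $n^{O(\log n)}$ such runs.

If $\mathcal N$ has finitely many reachable markings, the number of letters
other than $a$ in a trace is bounded, and the trace set is bounded.
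Otherwise, since $x$ can be made large enough for any number of rounds, the
projection of the trace set on $\{c,d\}$ is $\{c,d\}^*$. The trace set is
then unbounded.
\end{proof}

\section{Concluding Remarks}

\begin{table}[ht]
\caption{Trace boundedness for counter-channel systems.}\label{tab}
\centering\small
\begin{tabular}{llll}
\toprule
Prefix-closed $K$ & Deterministic & Ambiguity $n^{o(\log n)}$
 & Ambiguity $n^{O(\log n)}$\\
\midrule
regular & decidable \cite{cfs} & decidable & undecidable\\
context-free & decidable & decidable & undecidable\\
indexed & undecidable & undecidable & undecidable\\
\bottomrule
\end{tabular}
\end{table}

Table~\ref{tab} collects the results for counters and channels. Once $T$ is
known to be bounded, it equals $T(s_0)\cap B$ for a computable slice $B$ of
$K$. Question (E1) then decides whether $T$ meets a given regular
language. The trace bounded pushdown counter-channel systems thus form a
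decidable class with decidable regular safety properties, inside a model
where such properties are undecidable.

Our algorithm interleaves two searches, and we have proved no bound on its
running time. The complexity of trace boundedness with a stack remains
open.

\end{document}
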